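\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Singular linking forms over Laurent polynomial rings: classification and moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

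\begin{abstract}
Borodzik, Conway and Politarczyk classified non-singular linking forms over $\F[t^{\pm1}]$ for $\F=\R,\C$. We drop the assumption of non-singularity and determine how far their classification extends. A form with semisimple radical is, in a unique way, an orthogonal sum of explicit basic forms. If the radical is only killed by the square of a basic polynomial, the problem is tame, and for the cube it is wild. We also decide, for every set of exponents of the underlying module, whether the problem is discrete, tame or wild, and we list the forms in all discrete cases.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is $\R$ or $\C$, and $\Lambda=\F[t^{\pm1}]$ carries the involution $\#$ that inverts $t$ and conjugates coefficients. By a \emph{linking form} we mean a Hermitian pairing $\lambda\colon M\times M\to\F(t)/\Lambda$ on a finitely generated torsion $\Lambda$-module. Its \emph{radical} is $\rad\lambda=\{m\mid\lambda(m,M)=0\}$, and $\lambda$ is \emph{non-singular} if the radical is zero. The Classification Theorem of Borodzik, Conway and Politarczyk \cite{BCP} writes each non-singular linking form, in exactly one way, as an orthogonal sum of explicit basic forms. Our goal is to remove the hypothesis of non-singularity and to find where a classification of this kind stops.

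\subsection{Singular linking forms}

Singular forms appear as soon as a Blanchfield pairing is restricted to a submodule, as in \cite[Subsection 4.6]{BCP}. An example in \cite[Subsection 3.1]{BCP} shows that they need not be sums of forms on cyclic modules. No classification is attempted there.

A \emph{basic polynomial} $F$ is either an irreducible $p\in\Lambda$ with $p\doteq p^\#$, or a product $pp^\#$ with $p$ irreducible and $p\not\doteq p^\#$. Every linking form is canonically an orthogonal sum of $F$-primary forms, so we may fix $F$. The \emph{exponents} of an $F$-primary module $M$ are the integers $n\ge1$ such that $M$ has a direct summand $\Lambda/p^n$ with $p$ an irreducible factor of $F$.

\subsection{A classification result for singular forms}

\begin{thmintro}[Theorems~\ref{thm:KS} and~\ref{thm:class}]
Every linking form is an orthogonal sum of indecomposable forms, which are unique up to isometry and order. For an $F$-primary form $(M,\lambda)$, all these summands belong to the explicit list in Definition~\ref{def:forms}, provided that one of the following conditions holds:
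\begin{itemize}
\item $F\cdot\rad\lambda=0$;
\item $F\cdot\lambda=0$;
\item the exponents of $M$ lie in $\{n,n+1\}$ or in $\{1,n\}$ for some $n$, or in $\{1,2,3\}$.
\end{itemize}
\end{thmintro}

The Classification Theorem of \cite{BCP} is the case $\rad\lambda=0$. As in that paper, the multiplicities of the summands, or \emph{Hodge numbers}, are complete invariants.

\subsection{The limits of classification}

Each of the three conditions is optimal. To make this precise, we count the real parameters on which the isometry classes in a given class of forms depend, for modules of dimension at most $d$. The class is \emph{discrete} if this number is always zero, \emph{tame} if it grows linearly in $d$, and \emph{wild} if it grows quadratically, as it does for pairs of matrices up to simultaneous similarity.

\begin{thmintro}[Theorem~\ref{thm:tri}]
For both fields and every basic polynomial $F$, the following table gives the type of the class of $F$-primary forms satisfying each condition.
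\[
\begin{array}{l|ccc}
\text{condition}&\text{discrete}&\text{tame}&\text{wild}\\\hline
F^r\cdot\rad\lambda=0& r\le1& r=2& r\ge3\\
F^r\cdot\lambda=0& r\le1&\text{never}& r\ge2\\
F^r\cdot M=0& r\le3& r=4& r\ge5
\end{array}
\]
More generally, consider the forms whose exponents lie in a set $E$. They are discrete if and only if $E$ is contained in a set of the form $\{n,n+1\}$, $\{1,n\}$ or $\{1,2,3\}$. Otherwise they are tame if $E$ is contained in a set of the form
\[\{n,n+1,n+2\},\qquad\{1,n,n+1\},\qquad\{1,2,n\}\qquad\text{or}\qquad\{1,2,3,4\},\]
and wild if it is not.
\end{thmintro}

Thus the first theorem lists the forms in every discrete case. In the tame cases we prove unique decomposition and the linear bound, but we do not list the indecomposable forms.

\subsection{Previous results: degenerate forms and representation type}

The non-singular theory goes back to Milnor \cite{Mi}. Unique decomposition in the singular case is an application of the general theory of Quebbemann, Scharlau and Schulte \cite{QSS}, by a device found in \cite{BF}; Sergeichuk \cite{Se1} developed a parallel method. We claim no novelty for that step. Sergeichuk also showed that, without further restrictions, classifying isometries of degenerate forms contains the problem of pairs of matrices \cite[Theorem 6.1]{Se2}. Degenerate forms on \emph{free} modules over a complete discrete valuation ring are treated in \cite{CQS}. We have not found the lists of singular forms, or the thresholds in the first two rows of the table, in the literature.

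If the Hermitian symmetry is forgotten, the problem with prescribed exponents becomes a question about modules over $\End\bigl(\bigoplus_{n\in E}\C[x]/x^n\bigr)$. The case $E=\{1,\dots,r\}$ is classical; see \cite{Sk,HM}. The closest earlier result is the list of representation types of all these algebras by Drozd and Mazorchuk \cite[Theorem 2.1]{DM}. Our answer agrees with their list except for $E=\{1,n,n+1\}$ with $n\ge3$. They give this case as finite, whereas Example~\ref{ex:cross} exhibits a cross-ratio invariant. We therefore prove the trichotomy without using \cite{DM}.

\subsection{Organisation of the paper}

Section~\ref{sec:dec} reduces linking forms to bilinear pairings over a power series ring. Section~\ref{sec:class} contains the explicit classification. Section~\ref{sec:moduli} counts moduli and proves the trichotomy.

\subsubsection*{Conventions}
The symbol $\doteq$ means equality up to a unit. Forms are linear in the first variable. For a module $M$, we write $M^\#$ for $M$ with the action twisted by $\#$, and $M[x^j]$ for the kernel of $x^j$. A \emph{generator of length $j$} generates a summand of length $j$ in a chosen decomposition into cyclic modules.

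\section{Decomposition of linking forms}\label{sec:dec}

In Subsection~\ref{sub:loc} we pass to power series. In Subsection~\ref{sub:pair} we compare forms with bilinear pairings and prove unique decomposition.

\subsection{Localisation}\label{sub:loc}

Primary summands for distinct basic polynomials are orthogonal, because the values of $\lambda$ between them are killed by two coprime polynomials. Fix $F$. An $F$-primary form is a form over the $F$-adic completion of $\Lambda$, which is of one of three types.
\begin{itemize}
\item[(U)] $F$ has a root $\xi\in S^1$, and $\F=\C$ or $\xi\ne\pm1$. The substitution $t=\xi e^{ix}$ identifies the completion with $\OO=\C[[x]]$. The involution fixes $x$ and conjugates coefficients.
\item[(O)] $\F=\R$ and $F=t-\xi$ with $\xi=\pm1$. The substitution $t=\xi e^x$ gives $\OO=\R[[x]]$, with $x^\#=-x$.
\item[(S)] $F=pp^\#$. The completion is $\OO\times\OO$ with $\OO=(\Lambda/p)[[x]]$, and $\#$ exchanges the factors.
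\end{itemize}
In each case $F$ and $x$ generate the same ideal. Write $\OO=k[[x]]$, where $k$ is $\R$ or $\C$, and put
\[\OO_a=\OO/x^a,\qquad D=k((x))/\OO.\]
The \emph{level} of an element of $D$ is the least $l\ge0$ such that $x^l$ kills it.

\subsection{Pairings and the decomposition theorem}\label{sub:pair}

\begin{definition}
A \emph{pairing} $P=(M,N,b)$ consists of two $\OO$-modules of finite length and a bilinear map $b\colon M\times N\to D$. An isomorphism is a pair of module isomorphisms preserving $b$. The left and right radicals are denoted by $M^0\subset M$ and $N^0\subset N$.
\end{definition}

A pairing is the same as a homomorphism $M\to\Hom(N,D)$, so the Krull--Schmidt theorem holds for pairings. Since $\Hom(-,D)$ is an exact duality, for submodules $M_1\subset M$ and $N_1\subset N$ we have:
\begin{equation}\label{eq:dual}
\chi\in\Hom(N_1,D)\text{ equals }b(m,\cdot)\text{ for some }m\in M_1\iff\chi(N_1\cap M_1^\perp)=0.
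\end{equation}

In types (U) and (O), a form $(M,\lambda)$ has an underlying pairing $|\lambda|=(M,M^\#,\lambda)$. A pairing $P$ has a dual $P^*=(N^\#,M^\#,b^*)$, where $b^*(n,m)=b(m,n)^\#$. It also defines a form $H(P)$ on $M\oplus N^\#$, by
\[\bigl((m,n),(m',n')\bigr)\mapsto b(m,n')+b(m',n)^\#,\]
and $|H(P)|\cong P\oplus P^*$. In type (S), the module of a form is the sum of two isotropic submodules, one for each factor of $\OO\times\OO$, and the form is nothing but a pairing between them. Here we write $|\lambda|$ for this pairing and $H$ for the inverse construction.

\begin{theorem}\label{thm:KS}
Every $F$-primary linking form is an orthogonal sum of indecomposable forms, unique up to isometry and order. In type (S), the indecomposable forms are the $H(P)$ with $P$ indecomposable. In types (U) and (O), they are obtained as follows from the sets $\{P,P^*\}$ with $P$ indecomposable.
\begin{enumerate}
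\item If $P\cong|\lambda|$ for some form $\lambda$, the set contributes exactly $\lambda$ and $-\lambda$, which may be isometric in type (O).
\item Otherwise it contributes exactly $H(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In type (S) this is the Krull--Schmidt theorem. In the other types, $P\mapsto P^*$ is a duality on the category of homomorphisms $M\to\Hom(N,D)$. A non-singular Hermitian structure on an object of this category is an identification of $N$ with $M^\#$ under which $b$ becomes Hermitian. Hence linking forms, singular or not, are the non-singular Hermitian objects of this category; compare \cite{BF}.

The category is $\R$-linear, has finite-dimensional morphism spaces, and its idempotents split. In such a category the reduction theorem of \cite{QSS} (see also \cite[Chapter 7]{Sch}) says the following. A non-singular Hermitian object is an orthogonal sum of isotypic parts, one for each set $\{P,P^*\}$, and these parts are unique up to isometry. If $P\not\cong P^*$, the part is a sum of copies of $H(P)$. If $P\cong P^*$, the possible parts correspond bijectively to the non-singular $\epsilon$-Hermitian forms over the division algebra $\End(P)/\rad\End(P)$, for an involution and a sign $\epsilon$ depending only on $P$. This correspondence respects sums and negation, and the rank is the multiplicity of $P$.

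The division algebra is $\R$, $\C$ or the quaternions, so there are three possibilities. Either there are two opposite forms of rank one and Sylvester's law holds; or there is exactly one form of each rank; or the forms are alternating, with exactly one of each even rank. In each case the decomposition into indecomposable forms is unique. The first two possibilities give (1) and the last gives (2). In type (U) the division algebra is $\C$ with complex conjugation, so only the first occurs.
\end{proof}

\begin{corollary}\label{cor:finite}
The maps $\lambda\mapsto|\lambda|$ and $P\mapsto H(P)$ are finite-to-one on isomorphism classes.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:KS}, the pairing $|\lambda|$ leaves finitely many possibilities for the summands of $\lambda$. The pairing $P$ is a direct summand of $|H(P)|$.
\end{proof}

\section{Classification of singular forms up to isometry}\label{sec:class}

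Subsection~\ref{sub:basic} describes the building blocks, and Subsection~\ref{sub:thm} states the classification. The proof occupies Subsections~\ref{sub:split} and~\ref{sub:proof}.

\subsection{Basic pairings and basic forms}\label{sub:basic}

The \emph{basic pairings} are those in the following table and their transposes. The rows of each matrix correspond to generators of $M$, and the columns to generators of $N$.
\[
\begin{array}{l|c|c|c|l}
&M&N&b&\text{parameters}\\\hline
P_0(a)&\OO_a&0&0&a\ge1\\[1mm]
P_1(a,c,l)&\OO_a&\OO_c&(x^{-l})&1\le l\le\min(a,c)\\[1mm]
P_2(a,c,l)&\OO_a\oplus\OO_1&\OO_c&\left(\begin{smallmatrix}x^{-l}\\x^{-1}\end{smallmatrix}\right)&2\le l<a=c,\text{ or }(a,c,l)=(3,2,2)\\[2mm]
P_3(a,l)&\OO_a\oplus\OO_1&\OO_a\oplus\OO_1&\left(\begin{smallmatrix}x^{-l}&x^{-1}\\x^{-1}&0\end{smallmatrix}\right)&2\le l<a\\[2mm]
P_4&\OO_3\oplus\OO_1&\OO_2\oplus\OO_3&\left(\begin{smallmatrix}x^{-2}&0\\x^{-1}&x^{-1}\end{smallmatrix}\right)&
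\end{array}
\]

\begin{lemma}\label{lem:indec}
The basic pairings are indecomposable. They are distinguished by $M$, $N$ and the largest level of a value of $b$.
\end{lemma}

\begin{proof}
The second statement can be read from the table, and the first is clear for $P_0$ and $P_1$.

For $P_2$ and $P_3$, let $u,s$ be the generators of $M$. The radical $M^0$ is generated by $x^{l-1}u-s$, and $M/M^0$ is cyclic. So at most one indecomposable summand has $b\ne0$. The module $M^0$ has length $a-l+1\notin\{1,a\}$, and its proper submodules lie in $xM$. Hence it contains no non-zero direct summand of $M$. The same conclusion holds for $N^0$, so there is no summand with $b=0$.

For $P_4$ we have $M^0\subset xM$ and $N^0\subset xN$. A decomposition would therefore be $P_1(1,3,1)\oplus P_1(3,2,2)$ or $P_1(1,2,1)\oplus P_1(3,3,2)$. The first satisfies $b(M[x],N[x^2])=0$ and the second satisfies $xb(M,N[x^2])=0$. Neither identity holds for $P_4$.
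\end{proof}

\begin{definition}\label{def:forms}
The \emph{basic forms} are the following.
\begin{enumerate}
\item In type (U) for all $l$, and in type (O) for even $l$, the forms with $\epsilon=\pm1$ and Gram matrices
\begin{align*}
\ee(a,l,\epsilon)&=(\epsilon x^{-l})&&\text{on }\OO_a,&&1\le l\le a,\\
\ee'(a,l,\epsilon)&=\epsilon\begin{pmatrix}x^{-l}&x^{-1}\\(x^{-1})^\#&0\end{pmatrix}&&\text{on }\OO_a\oplus\OO_1,&&2\le l<a.
\end{align*}
\item The forms $H(P)$, where $P$ is a basic pairing that does not underlie a form in (1). In types (U) and (O), a pairing and its transpose give the same form.
\end{enumerate}
\end{definition}

These are exactly the indecomposable forms that Theorem~\ref{thm:KS} attaches to basic pairings. Indeed, in types (U) and (O) the dual of a basic pairing is isomorphic to its transpose, so the self-dual ones are $P_1(a,a,l)$ and $P_3(a,l)$. For a form with such an underlying pairing, the quotient by the radical is $\OO_l$. On a generator of this quotient, the form has a value with leading term $\gamma x^{-l}$, where $\gamma\ne0$. Hermitian symmetry makes $\gamma$ real, and in type (O) it forces $l$ to be even. The sign of $\gamma$ does not depend on the generator, so the two values of $\epsilon$ give different forms.

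The non-singular basic forms are $\ee(n,n,\pm1)$ and, in type (S) or for odd $n$ in type (O), $H(P_1(n,n,n))$. Up to the convention for the sign, they are the forms $\ee$ and $\mathfrak f$ of \cite{BCP}.

\subsection{The classification theorem}\label{sub:thm}

\begin{theorem}[Classification Theorem]\label{thm:class}
Let $(M,\lambda)$ be an $F$-primary linking form satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $F\cdot\rad\lambda=0$;
\item[(b)] $F\cdot\lambda=0$;
\item[(c)] the exponents of $M$ lie in $\{n,n+1\}$;
\item[(d)] the exponents of $M$ lie in $\{1,n\}$;
\item[(e)] the exponents of $M$ lie in $\{1,2,3\}$.
\end{itemize}
Then $\lambda$ is an orthogonal sum of basic forms, unique up to order. In cases (a), (b) and (c), only the forms attached to $P_0$, its transpose and $P_1$ occur.
\end{theorem}

\begin{example}
In case (a), the pairings that occur are $P_0(1)$, its transpose, and $P_1(a,c,l)$ with $a,c\in\{l,l+1\}$. In case (e), there are $27$ basic pairings. They give $24$ indecomposable forms in type (U), $20$ in type (O) and $27$ in type (S). The non-split example of \cite[Subsection 3.1]{BCP} falls under case (c).
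\end{example}

Each condition makes sense for pairings, when imposed on both modules or both radicals, and it passes to direct summands. By Theorem~\ref{thm:KS} and induction on the length, it is enough to show that a pairing with $b\ne0$ satisfying one of the conditions has a basic summand, of the form $P_1$ in cases (a)--(c).

\subsection{A splitting lemma}\label{sub:split}

\begin{lemma}\label{lem:split}
Let $P'=(M',N',b')$ be indecomposable with $b'\ne0$. Let $\iota\colon M'\to M$ and $\kappa\colon N'\to N$ be homomorphisms with $b(\iota\,\cdot,\kappa\,\cdot)=b'$. Suppose that for each generator $m$ of $M$, say of length $j$, there is $m'\in M'[x^j]$ with $b(m,\kappa\,\cdot)=b'(m',\cdot)$. Suppose that the symmetric condition holds for $N$. Then $P'$ is a direct summand of $(M,N,b)$.
\end{lemma}

\begin{proof}
The assignment $m\mapsto m'$ defines $\pi\colon M\to M'$ with $b(\cdot,\kappa\,\cdot)=b'(\pi\,\cdot,\cdot)$. In particular $b'(\pi\iota\,\cdot,\cdot)=b'$. By Fitting's lemma, the kernel of a high power of $\pi\iota$ is a direct summand of $M'$. It lies in the radical, so it is zero by the assumption on $P'$. Thus $\pi\iota$ is an automorphism, $M=\iota M'\oplus\ker\pi$, and $\ker\pi$ is orthogonal to $\kappa N'$. In the same way, $\kappa N'$ has a complement orthogonal to $\iota M'$.
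\end{proof}

In particular, let $u\in M[x^a]$ and $v\in N[x^c]$ satisfy $b(u,v)=x^{-l}$ with $l\ge1$. Then $P_1(a,c,l)$ splits off provided that
\begin{equation}\label{eq:cyc}
b(m,v)\in x^{\max(a-j,0)}\OO\cdot b(u,v)\quad\text{for each generator $m$ of $M$ of length $j$,}
\end{equation}
and that the symmetric condition holds for $N$.

\subsection{Proof of the Classification Theorem}\label{sub:proof}

Let $l\ge1$ be the largest level of a value of $b$.

\smallskip
\noindent\textbf{Cases (b) and (c).}
Choose $u\in M[x^a]$ and $v\in N[x^c]$ such that $b(u,v)$ has level $l$ and $a+c$ is minimal. Rescale so that $b(u,v)=x^{-l}$. Condition \eqref{eq:cyc} holds for $j\ge a$ because $l$ is maximal. For $j<a$, the value $b(m,v)$ has level at most $l-1$, by minimality. This gives \eqref{eq:cyc} in case (b), where $l=1$, and in case (c), where $a-j\le1$. The same argument applies to $N$.

\smallskip
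\noindent\textbf{Case (a).}
Choose $u,v$ in the same way. As $x^lM\subset M^0\subset M[x]$, we have $a\in\{l,l+1\}$, and likewise for $c$. If $a=l$, then \eqref{eq:cyc} is automatic.

Suppose that $a=l+1$. By minimality, $b(\cdot,v)$ vanishes on $x^{l-1}M[x^l]=M[x]\cap x^{l-1}M$. As $D$ is injective, there is a homomorphism $M\to D$ that agrees with $b(\cdot,v)$ on $M[x]$ and vanishes on $x^{l-1}M$. It vanishes on $M^0\subset M[x]$, so by \eqref{eq:dual} it equals $b(\cdot,v')$ for some $v'$. Now $x^{l-1}v'\in N^0$, whence $x^lv'=0$. Replace $v$ by $v-v'$. The new element still lies in $N[x^c]$, the value $b(u,v)$ still has level $l$, and now $b(M[x],v)=0$. Hence $b(m,v)$ has level at most $j-1$ for $m\in M[x^j]$, which gives \eqref{eq:cyc}.

If $c=l+1$, modify $u$ in the same way; this does not affect the identity $b(M[x],v)=0$. After rescaling, $P_1(a,c,l)$ splits off.

\smallskip
\noindent\textbf{Cases (d) and (e): first reductions.}
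Put $n=3$ in case (e). If $b(u,v)=x^{-j}$ for some $u\in M[x^j]$ and $v\in N[x^j]$, then \eqref{eq:cyc} shows that $P_1(j,j,j)$ splits off. We may therefore assume that
\begin{equation}\label{eq:sing}
x^{j-1}b(M[x^j],N[x^j])=0\quad\text{for all }j\ge1.
\end{equation}
By case (b), we may also assume that $l\ge2$. Thus $2\le l<n$.

\smallskip
\noindent\textbf{Case (d), and case (e) when $xb(M[x^2],N)=xb(M,N[x^2])=0$.}
Put $\beta=x^{l-1}b$. Choose $u\in M$ and $v\in N$ with $\beta(u,v)\ne0$ that satisfy as many as possible of the two conditions
\[u\in N[x]^\perp,\qquad v\in M[x]^\perp.\]
Rescale so that $b(u,v)=x^{-l}$. If the second condition fails, then $\beta(u,M[x]^\perp)=0$ by our choice. By \eqref{eq:dual}, there is then $s\in M[x]$ with $b(s,\cdot)=\beta(u,\cdot)$. If the first condition fails, there is likewise $s'\in N[x]$ with $b(\cdot,s')=\beta(\cdot,v)$.

The elements $u,v$, together with those of $s,s'$ that are defined, have the matrix of $P_1(n,n,l)$, of $P_2(n,n,l)$ or its transpose, or of $P_3(n,l)$. We check the hypothesis of Lemma~\ref{lem:split} for a generator $m$ of $M$; the argument for $N$ is symmetric.
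\begin{itemize}
\item If $m$ has length $n$, choose $r\in\OO$ with $b(m-ru,v)=0$. Then also $b(m-ru,s')=\beta(m-ru,v)=0$.
\item If $m$ has length $2$, which happens only in case (e), the same choice works. Indeed $b(m,v)$ has level at most $1$, so $r\in x\OO$.
\item If $m$ has length $1$, then $b(m,s')=0$ by \eqref{eq:sing}. Moreover $b(m,v)$ is zero if $s$ is not defined, and is a multiple of $b(s,v)$ if it is.
\end{itemize}

\smallskip
\noindent\textbf{The rest of case (e).}
Here $x^2b=0$, and after transposing we may assume that $xb(M,N[x^2])\ne0$. Let $N^1=\{w\in N\mid xb(M,w)=0\}$.

Suppose that $b(s,w)=x^{-1}$ for some $s\in M[x]$ and $w\in N^1$. If $w\in N[x^2]$, then $P_1(1,2,1)$ splits off, by \eqref{eq:cyc} and \eqref{eq:sing}. If $b(s,N[x^2])=0$, then $P_1(1,3,1)$ splits off. So we may assume that neither happens for any such $s,w$. Applying \eqref{eq:dual} to $xb$ and to $b$, we obtain:
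\begin{itemize}
\item[(i)] for each $s\in M[x]$ there is $u\in M$ with $b(s,\cdot)=xb(u,\cdot)$ on $N[x^2]$;
\item[(ii)] for each $w\in N^1$ there is $v\in N[x^2]$ with $b(\cdot,v)=b(\cdot,w)$ on $M[x]$.
\end{itemize}
Three possibilities remain.

\emph{Suppose that $b(M[x],N^1)\ne0$.} Choose $s\in M[x]$ and $w\in N^1$ with $b(s,w)=x^{-1}$, and take $u,v$ from (i) and (ii). Then $b(s,v)=xb(u,v)=x^{-1}$. Subtracting a multiple of $s$ from $u$, and then multiplying $u$ by an element of $1+x\OO$, we arrange that $b(u,w)=0$ and $b(u,v)=x^{-2}$. This preserves (i), and $(u,s)$, $(v,w)$ now have the matrix of $P_4$.

For a generator $m$ of $M$, write
\[(b(m,v),b(m,w))=r(x^{-2},0)+r'(x^{-1},x^{-1})\qquad(r,r'\in\OO),\]
which is possible because $w\in N^1$. If $m$ has length $2$, then $r\in x\OO$ by \eqref{eq:sing}. If it has length $1$, we can take $r=0$ by (ii). For a generator $y$ of $N$, write
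\[(b(u,y),b(s,y))=r(x^{-2},x^{-1})+r'(0,x^{-1}).\]
If $y$ has length at most $2$, we can take $r'=0$ by (i). If it has length $1$, then also $r\in x\OO$. By Lemma~\ref{lem:split}, the pairing $P_4$ splits off.

\emph{Suppose that $b(M[x],N^1)=0$ and $b(M[x],N[x^2])\ne0$.} Choose $s\in M[x]$ and $v\in N[x^2]$ with $b(s,v)=x^{-1}$. By \eqref{eq:dual}, there is $u$ with $b(s,\cdot)=xb(u,\cdot)$ on all of $N$. As before, we arrange that $b(u,v)=x^{-2}$. In Lemma~\ref{lem:split}, generators of $M$ of length $3$ are matched by multiples of $u$, and shorter ones by multiples of $s$, thanks to \eqref{eq:sing}. Generators of $N$ are matched by multiples of $v$, and those of length $1$ by multiples of $xv$. Hence $P_2(3,2,2)$ splits off.

\emph{Suppose that $b(M[x],N[x^2])=0$.} Choose $u\in M$ and $v\in N[x^2]$ with $b(u,v)=x^{-2}$. By \eqref{eq:cyc} and \eqref{eq:sing}, the pairing $P_1(3,2,2)$ splits off. This proves Theorem~\ref{thm:class}. \qed

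\section{Moduli of linking forms}\label{sec:moduli}

We state the trichotomy in Subsection~\ref{sub:count}. Lower bounds on the number of moduli are proved in Subsection~\ref{sub:lower}, and upper bounds in Subsection~\ref{sub:upper}.

\subsection{The trichotomy}\label{sub:count}

The forms on a fixed module make up a finite-dimensional real vector space, on which isometry is a semialgebraic equivalence relation. A semialgebraic set of forms has a semialgebraic set of representatives, whose dimension we call its \emph{number of moduli}. The same definition applies to pairings, modules and homomorphisms. We use the standard properties of dimension \cite[Chapters 4 and 6]{vdD}: a semialgebraic surjection does not increase it, and lowers it by at most the largest dimension of a fibre. All correspondences below are given by finite-dimensional linear algebra, and so are semialgebraic.

For a class $\KK$ of forms, let $\mu_\KK(d)$ be the largest number of moduli of the forms in $\KK$ on one module of real dimension at most $d$. We call $\KK$ \emph{discrete} if $\mu_\KK=0$. We call it \emph{tame}, respectively \emph{wild}, if $\mu_\KK(d)$ lies between two positive constant multiples of $d$, respectively $d^2$, for all large $d$. The bound $\mu_\KK(d)=O(d^2)$ always holds.

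\begin{theorem}\label{thm:tri}
Fix a basic polynomial $F$, and consider $F$-primary linking forms.
\begin{enumerate}
\item The forms with $F^r\cdot\rad\lambda=0$ are discrete for $r\le1$, tame for $r=2$, and wild for $r\ge3$.
\item The forms with $F^r\cdot\lambda=0$ are discrete for $r\le1$, and wild for $r\ge2$.
\item The forms with exponents in $E$ are discrete if $E$ is contained in some $\{n,n+1\}$, $\{1,n\}$ or $\{1,2,3\}$. Otherwise they are tame if $E$ is contained in some $\{n,n+1,n+2\}$, $\{1,n,n+1\}$, $\{1,2,n\}$ or $\{1,2,3,4\}$. They are wild in all remaining cases.
\end{enumerate}
\end{theorem}

\begin{proof}
Discreteness follows from Theorem~\ref{thm:class}. The maps $\lambda\mapsto|\lambda|$ and $P\mapsto H(P)$ preserve each of the conditions. By Corollary~\ref{cor:finite}, it suffices to prove the remaining statements for pairings.

Suppose that a class has at least one modulus on some pair of modules. Then the direct sums of $q$ such pairings have at least $q$ moduli, because forming the sum is finite-to-one by the Krull--Schmidt theorem. Proposition~\ref{prop:lower} below therefore gives all the required lower bounds.

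Complexification is injective on isomorphism classes of real pairings, by the Noether--Deuring theorem. So the linear upper bounds need only be proved for $k=\C$, and this is Proposition~\ref{prop:upper}.
\end{proof}

\subsection{Lower bounds}\label{sub:lower}

We use a graded form of Tits' dimension count. Assign an integer \emph{weight} to each generator of $M$ and $N$, and give $x$ the weight $-1$. The symbol $a_w$ denotes a generator of length $a$ and weight $w$.

Let $V$ be the $k$-vector space of pairings such that the value on generators of weights $w,w'$ lies in $kx^{-w-w'}$. Its dimension $\nu$ is the number of pairs consisting of a generator $a_w$ of $M$ and a generator $c_{w'}$ of $N$ with
\[1\le w+w'\le\min(a,c).\]
Let $g$ be the number of ordered pairs $(a_w,a'_{w'})$ of generators of the same module, $M$ or $N$, with
\[w'\ge w\quad\text{and}\quad w'-a'\ge w-a.\]
These two inequalities are necessary for a weight-preserving endomorphism to send the first generator to a non-zero multiple of the second. Hence the pairs of weight-preserving endomorphisms of $M$ and $N$ form a space of dimension at most $g$.

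\begin{lemma}\label{lem:tits}
Every non-empty open semialgebraic subset of $V$ has at least $\nu-g+1$ moduli.
\end{lemma}

\begin{proof}
The orbit of $b\in V$ under $\Aut M\times\Aut N$ is a submanifold of the space of all pairings on $M\times N$. Its tangent space at $b$ consists of the pairings $b(\phi\,\cdot,\cdot)+b(\cdot,\psi\,\cdot)$, with $\phi\in\End M$ and $\psi\in\End N$. All these spaces are graded, and $V$ is the part of weight zero. So the tangent vectors lying in $V$ come from weight-preserving $\phi,\psi$. Since $(\phi,\psi)=(1,-1)$ gives zero, they form a space of dimension at most $g-1$ over $k$.

This holds at every point of $V$. Applying it on a smooth stratum, we see that each orbit meets $V$ in a set of real dimension at most $[k:\R](g-1)$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
Each class of pairings that Theorem~\ref{thm:tri} declares tame has a modulus. In each class that it declares wild, the number of moduli grows quadratically.
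\end{proposition}

\begin{proof}
Consider the following choices, in which superscripts denote multiplicities.
\[
\begin{array}{c|l|l|l|c|c}
&\text{assumption}&\text{generators of }M&\text{generators of }N&\nu&g\\\hline
1&2\le m\le n-2&m_0,\ n_1&m_1,\ n_2&4&4\\
2&3\le m=n-1&1_0,\ m_1,\ n_1&1_0,\ m_1,\ n_1&8&8\\
3&3\le m\le n-3&m_0^2,\ n_1,\ n_2&m_1^2,\ n_2^2&16&15\\
4&2\le c\le m-2,\ m<n&c_0^2,\ m_1,\ n_1&c_1^2,\ n_2^2&16&15\\
5&2\le c<m\le n-2&c_0,\ m_0,\ n_1^2&c_1^2,\ n_2^2&16&15\\
6&3\le m\le n-2&1_{-1},\ m_0^2,\ n_1^2&m_1^2,\ n_2^2&18&17\\
7&&(1_0,2_0,4_1,5_1)^4&(2_1,3_1,4_1,5_1)^3&192&186
\end{array}
\]
By Lemma~\ref{lem:tits}, rows 1 and 2 give a modulus. Multiplying all multiplicities by $q$ multiplies $\nu$ and $g$ by $q^2$, so rows 3--7 give at least $q^2$ moduli.

\emph{Exponents.} We may assume that $E$ is finite; put $n=\max E$. If $E$ lies in none of the discrete sets, then $n\ge4$. Either $E$ contains some $m$ with $2\le m\le n-2$, or $E=\{1,n-1,n\}$. So row 1 or row 2 applies.

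If $E$ lies in none of the tame sets, then $n\ge5$. Either row 3 applies, or $E\subset\{1,2,n-2,n-1,n\}$. In the latter case, $E$ meets both $\{1,2\}$ and $\{n-2,n-1\}$, and is not $\{1,n-1,n\}$. It therefore contains $\{2,n-1,n\}$, $\{2,n-2,n\}$ or $\{1,n-2,n\}$. These are covered by rows 4, 5 and 6.

\emph{Order of the pole.} The pairings in row 7 satisfy $x^2b=0$.

\emph{Radicals.} In rows 1 and 4, and in their multiples, the coefficients of $b$ form an arbitrary square matrix. Restrict to the open set on which this matrix is invertible. Then $b$ pairs the part of $M$ of weight $0$ perfectly with the part of $N$ of weight $1$. Multiplication by $x$ embeds the top weight of each module in these parts. Since the radicals are graded, $M^0$ lies in weights at most $-1$ and $N^0$ in weights at most $0$.

In row 1 with $(m,n)=(2,4)$, the lowest weights in $M$ and $N$ are $-2$ and $-1$. So $x^2$ kills both radicals. In row 4 with $(c,m,n)=(2,4,5)$, the lowest weights are $-3$ and $-2$. So $x^3$ kills both radicals.
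\end{proof}

The modulus in row 2 can be seen directly.

\begin{example}\label{ex:cross}
Let $n\ge3$ and $M=N=\OO_1\oplus\OO_n\oplus\OO_{n+1}$, with generators $s,u,v$. For real $\gamma>0$, consider the pairing with matrix
\[
\begin{pmatrix}0&x^{-1}&\gamma x^{-1}\\x^{-1}&x^{-2}&0\\\gamma x^{-1}&0&x^{-2}\end{pmatrix}.
\]
In type (U), this is also a linking form. The pairing $xb$ puts the planes $M/(xM+M[x])$ and $N/(xN+N[x])$ in duality. The first plane contains the images of $M[x^n]$ and of $N[x]^\perp$, which are the lines spanned by $u$ and $\gamma u-v$. It also contains the annihilators of the two analogous lines in the second plane, which are spanned by $v$ and $u+\gamma v$. These four lines are canonical, and in a suitable order their cross-ratio is $-\gamma^2$. So the pairings are pairwise non-isomorphic.

Homomorphisms $M\to\Hom(N,D)$ are the same as maps between the corresponding projective modules over $\End(M)$, and such maps are classified by their cokernels (see Lemma~\ref{lem:proj}). Hence $\End(M)$ has infinite representation type. This is the algebra $A_{n+1}^{\{2,n+1\}}$ of \cite{DM}, so Lemma 2.7 and Theorem 2.1(i) of that paper need a correction at this entry.
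\end{example}

\subsection{Upper bounds}\label{sub:upper}

From now on $k=\C$. A finite-dimensional algebra is \emph{tame} if its indecomposable modules of each dimension are covered by finitely many algebraic one-parameter families; we include finite type in this definition. We use three published results.
\begin{itemize}
\item[(T1)] The algebra of upper triangular $2\times2$ matrices over $\C[x]/x^4$ is tame \cite{Sk,HM}.
\item[(T2)] Special biserial algebras are tame \cite{WW}, and an algebra that degenerates to a tame algebra is tame \cite{Ge}.
\item[(T3)] Let $\Delta$ be an $\OO$-order contained in a hereditary order $\mathcal H$ with the same radical. If $\mathcal H\otimes_\Delta S$ has length at most two over $\Delta$ for every simple $\Delta$-module $S$, then the finite-dimensional quotients of $\Delta$ are tame \cite{Dr}. Such orders are called \emph{nodal}; see \cite{BD}.
\end{itemize}

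\begin{lemma}\label{lem:proj}
Let $X,Y$ be finitely generated projective modules over a finite-dimensional algebra. A map $X\to Y$ is determined by its cokernel, up to $\Aut X\times\Aut Y$. If the algebra is tame and $Y$ has at most $d$ indecomposable summands, these maps have at most $2d$ moduli.
\end{lemma}

\begin{proof}
The map is the direct sum of the minimal presentation of its cokernel, an identity map and a map $X'\to0$. The last two are determined by the Krull--Schmidt theorem. The cokernel has bounded dimension and at most $d$ indecomposable summands. In the tame case, each of them depends on at most one complex parameter.
\end{proof}

A \emph{framed lattice} $(L;L_1,L_2)$ is a free $\OO$-module $L$ of finite rank with two submodules $L_i$ satisfying $xL\subset L_i\subset L$. Two subspaces of $L/xL$ have a common adapted basis. So a framed lattice is a direct sum of framed lattices of rank one, of four kinds, and there are finitely many of each rank.

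\begin{lemma}\label{lem:nodal}
Fix framed lattices $L,\wt L$ of rank at most $d$, and integers $i<j$. Up to automorphisms of the two framed lattices, the bilinear maps $L\times\wt L\to x^i\OO/x^j\OO$ have at most $2d$ moduli.
\end{lemma}

\begin{proof}
Index the four framed lattices of rank one by the sets $I=\{h\in\{1,2\}\mid L_h=L\}$. The morphisms from $I$ to $J$ form $\OO$ if $I\subset J$, and $x\OO$ otherwise. Let $\Delta\subset M_4(\OO)$ be the resulting endomorphism order. Framed lattices are then equivalent to finitely generated projective $\Delta$-modules.

Allowing arbitrary entries in the two positions between $\{1\}$ and $\{2\}$ gives a hereditary order with the same radical. Modulo the radical, the inclusion is $\C^4\subset\C\times M_2(\C)\times\C$. Hence (T3) applies to $\Delta$.

After rescaling, we may assume that $i=1$. Frame the dual $\wt L^*$ by the annihilators of the two subspaces of $\wt L/x\wt L$; this does not change the automorphism group. Lift each bilinear map to a matrix with polynomial entries of degree less than $j$. Being divisible by $x$, this matrix is a morphism of framed lattices $L\to\wt L^*$, so it gives a map of projective $\Delta/x^j\Delta$-modules. Automorphisms of these modules lift to automorphisms of the framed lattices. Therefore equivalent maps come from equivalent bilinear maps, and Lemma~\ref{lem:proj} finishes the proof.
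\end{proof}

\begin{proposition}\label{prop:upper}
Pairings on modules of length at most $d$ have at most $2d$ moduli in each of the following cases: both radicals are killed by $x^2$; or the exponents lie in $\{n,n+1,n+2\}$, $\{1,n,n+1\}$, $\{1,2,n\}$ or $\{1,2,3,4\}$.
\end{proposition}

\begin{proof}
A pair of lattices with $x^2L\subset L'\subset L$ defines a framed lattice
\[\Phi(L,L')=(L+x^{-1}L';\,L,\,x^{-1}L'),\]
from which the pair can be recovered. Objects attached to $N$ are marked with a tilde.

\smallskip
\noindent\textbf{Radicals killed by $x^2$.}
Write $M=G/L'$ and $N=\wt G/\wt L'$, with $G,\wt G$ free of rank $d$. By the Smith normal form, there are bases in which $b$ is given by a diagonal matrix with entries $x^{-l_i}$, where $0\le l_i\le d$. Regard this matrix as a non-degenerate bilinear form $h$ over $\C((x))$.

Let $L\subset G$ and $\wt L\subset\wt G$ be the preimages of the radicals. Then $G$ is the $h$-dual of $\wt L$, and $\wt G$ is the $h$-dual of $L$. By hypothesis, $x^2L\subset L'\subset L$ and $x^2\wt L\subset\wt L'\subset\wt L$. Thus the pairing is recovered from these two pairs and the matrix $A$ of $h$ on $L\times\wt L$.

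Both $A$ and $x^dA^{-1}$ have entries in $\OO$. If $A'\equiv A\bmod x^{d+2}$, then $A'A^{-1}\equiv1\bmod x^2$. So $A'$ differs from $A$ by an automorphism of $(L,L')$, and it defines an isomorphic pairing. Consequently the pairing is determined by the bilinear map
\[\Phi(L,L')\times\Phi(\wt L,\wt L')\to x^{-2}\OO/x^{d+2}\OO\]
induced by $h$, up to automorphisms of the framed lattices. Lemma~\ref{lem:nodal} applies.

\smallskip
\noindent\textbf{Exponents $\{n,n+1,n+2\}$.}
Write $M=L/x^nL'$ with $x^2L\subset L'\subset L$, and similarly for $N$. Lift $b$ to a bilinear form over $\C((x))$. It induces a map $\Phi(L,L')\times\Phi(\wt L,\wt L')\to x^{-n-4}\OO/\OO$, which determines $b$. Automorphisms of the framed lattices induce automorphisms of $M$ and $N$, so Lemma~\ref{lem:nodal} applies again.

\smallskip
\noindent\textbf{Exponents $\{1,n,n+1\}$.}
Write $M=(L/x^nL_1)\oplus S$ and $N=(\wt L/x^n\wt L_1)\oplus\wt S$, where $xL\subset L_1\subset L$, $x\wt L\subset\wt L_1\subset\wt L$, and $x$ kills $S$ and $\wt S$. After splitting off copies of $P_1(1,1,1)$, we have $b(S,\wt S)=0$.

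Let $L_2\subset L$ be the annihilator of $\wt S$, and $\wt L_2\subset\wt L$ that of $S$. The restriction of $b$ to $L\times\wt S$ is a linear map $\wt S\to(L/xL)^*$ whose image is the annihilator of $L_2/xL$. Hence $L_2$ determines it up to $\Aut\wt S$. The same holds on the other side. The pairing is therefore determined by the dimensions of $S,\wt S$ and the map $L\times\wt L\to x^{-n-1}\OO/\OO$, up to automorphisms of $(L;L_1,L_2)$ and $(\wt L;\wt L_1,\wt L_2)$. We conclude by Lemma~\ref{lem:nodal}.

\smallskip
\noindent\textbf{Exponents $\{1,2,3,4\}$.}
These pairings are the modules over the algebra in (T1). There are at most $d$ indecomposable summands with $b\ne0$, and the summands with $b=0$ have no moduli.

\smallskip
\noindent\textbf{Exponents $\{1,2,n\}$.}
We may assume that $n\ge5$. The pairings are maps between projective modules over $\Gamma=\End(\OO_1\oplus\OO_2\oplus\OO_n)$. By Lemma~\ref{lem:proj}, it suffices to show that $\Gamma$ is tame.

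The non-zero homomorphisms $\OO_a\to\OO_c$ of the form $1\mapsto x^i$ make up a basis of $\Gamma$, and a product of two of them is either zero or another one. Give degree $i$ to $x^i\in\End\OO_n$, degree $n-1$ to the basis maps from $\OO_n$ to $\OO_1$ or $\OO_2$, and degree $0$ to all others. The degree of a product is at most the sum of the degrees. So $\Gamma$ degenerates to the associated graded algebra, in which the products with strict inequality are replaced by zero.

Besides the idempotents, this graded algebra is generated by the loop $X=x\in\End\OO_n$ and the projections and inclusions
\[\OO_n\xrightarrow{\ \pi\ }\OO_2\xrightarrow{\ \rho\ }\OO_1\xrightarrow{\ \sigma\ }\OO_2\xrightarrow{\ \iota\ }\OO_n.\]
The products $\rho\sigma$ and $\pi\iota$ already vanish in $\Gamma$. The products $\iota\pi$, $\pi X$ and $X\iota$ drop in degree, so they vanish in the graded algebra. The only non-zero products of two arrows are thus $X^2$, $\rho\pi$, $\sigma\rho$ and $\iota\sigma$. At most two arrows start or end at each vertex, and each arrow has at most one non-zero continuation on either side. Hence the graded algebra is special biserial, and $\Gamma$ is tame by (T2).
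\end{proof}

\end{document}
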